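\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[KGMP equations via a divergence inequality]
{Klein-Gordon-Maxwell equations in all dimensions via a divergence inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and a priori bound theorems for the electrostatic Klein-Gordon-Maxwell-Proca system on closed manifolds. In the critical case and in dimensions $n\ge4$, one divergence inequality replaces the blow-up analysis. Together with the positive mass theorem, the same inequality settles the case $n=3$.
\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth, connected, compact Riemannian manifold without boundary, of dimension $n\ge3$. We write $\Delta_g=-\dv\nabla$ for its Laplacian, $Rc_g$ and $S_g$ for its Ricci and scalar curvatures, and $2^\star=\frac{2n}{n-2}$. Fix $q,m_0,m_1>0$ and $p\in(2,2^\star]$. Standing waves with phase $\omega\in(-m_0,m_0)$ of the electrostatic Klein-Gordon-Maxwell-Proca equations are described by
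\begin{equation}\label{kg}
\begin{cases}
\Delta_g u+m_0^2 u=u^{p-1}+\omega^2(1-qv)^2 u\\
\Delta_g v+(m_1^2+q^2u^2) v= q u^2~.
\end{cases}
\end{equation}

\medskip Existence and a priori bounds for \eqref{kg} were obtained by Druet and Hebey \cite{DH} for $n=3$, by Hebey and Truong \cite{HT} for $n=4$, and by Thizy \cite{Thizy} for $n\ge5$, where the second equation is supercritical. We reprove the two main theorems of \cite{Thizy} in all dimensions, without using any result from these three papers. Mountain-pass solutions are defined in Section \ref{SecMP}.

\begin{thm}[Subcritical case]\label{Sub}
Let $n\ge3$ and $2<p<2^\star$. Then \eqref{kg} has a smooth positive mountain-pass solution for each $\omega\in(-m_0,m_0)$. For each $\theta\in(0,1)$ there is $C>0$, independent of $\omega\in(-m_0,m_0)$, such that every positive solution satisfies $\|u\|_{C^{2,\theta}}+\|v\|_{C^{2,\theta}}\le C$.
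\end{thm}

The main result concerns the critical exponent.

\begin{thm}[Critical case]\label{Crit}
Let $n\ge3$ and $p=2^\star$. If
\begin{equation}\label{thr}
m_0^2<\frac{n-2}{4(n-1)}S_g
\end{equation}
at every point of $M$, then both conclusions of Theorem \ref{Sub} hold. When $n\ge4$, the existence conclusion only requires \eqref{thr} at one point.
\end{thm}

In \cite{Thizy} the last assertion is also stated for $n=3$, with a reference to \cite{DH}, where however the curvature condition is imposed at every point. Proposition \ref{Counter} shows that the assertion is false for $n=3$. Apart from this necessary correction, the statements above are those of \cite{Thizy}.

\medskip The difficult part is the a priori bound in Theorem \ref{Crit}. The proof in \cite{Thizy} follows the scheme of Li and Zhu \cite{LiZhu} and Druet \cite{Druet}. It uses sharp pointwise estimates near concentration points, quoted from Hebey \cite{HebeyBook}, the asymptotics of $v$ on a bubble, a Pohozaev identity, and an analysis of clusters of bubbles. We need none of these. For $n\ge4$ we integrate one pointwise inequality over $M$, test the second equation once if $n\ge5$, and obtain
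\begin{equation}\label{key}
\int_M\left(|\nabla\log u|^{2n-4}+u^4\right)dv_g\le C~.
\end{equation}
Since $2n-4\ge n$, this bounds $u$. The whole argument is contained in Sections \ref{SecDiv} and \ref{SecHigh}. For $n=3$ we add a limiting argument which ends, as in \cite{LiZhu,DH}, with the positive mass theorem.

\medskip The inequality comes from the identity of Obata \cite{Obata}, which was developed for semilinear equations by Gidas and Spruck \cite{GS} and by Bidaut-V\'eron and V\'eron \cite{BVV}. The function $P$ of Section \ref{SecDiv}, and the use of its powers as weights, are taken from the classification results of Ou \cite{Ou}, V\'etois \cite{Vetois}, and Ciraolo, Farina and Polvara \cite{CFP}. Dung \cite{Dung} recently used the Gidas-Spruck vector field to bound logarithmic gradients for subcritical equations under a lower Ricci bound. What we add is a correction of this field after which only $S_g$ matters and the potential is not differentiated, and the observation that the weight $P^{n-3}$ then gives \eqref{key}. The existence proof and the subcritical bound follow classical lines, as in \cite{DH,Thizy}. We include them to make the paper complete.

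\medskip Integrals are taken over $M$ with respect to $dv_g$ unless otherwise indicated, and $\|\cdot\|_r$ is the $L^r$-norm. Setting $w=1-qv$ and $h=m_0^2-\omega^2w^2$, we rewrite \eqref{kg} as
\begin{equation}\label{kgw}
\Delta_gu+hu=u^{p-1}~,\qquad \Delta_gw+(m_1^2+q^2u^2)w=m_1^2~.
\end{equation}
For a positive solution, the maximum principle gives $0\le w\le1$, and hence $0\le h\le m_0^2$.

\section{The second equation as a minimization problem}\label{SecAux}

We eliminate $v$ as in Benci and Fortunato \cite{BF}. Writing the resulting energy as a minimum gives its differentiability in every dimension.

\begin{lem}\label{Aux}
For $u\in L^2$ there is a unique $v=\Phi(u)\in H^1\cap L^\infty$ which solves the second equation in \eqref{kg} against all test functions in $H^1\cap L^\infty$. The function $W(u)=1-q\Phi(u)$ takes values in $[0,1]$. The functional $\Psi(u)=\frac12\int W(u)u^2$ is $C^1$ on $L^2$, with gradient $W(u)^2u$.
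\end{lem}

\begin{proof}[Proof of Lemma \ref{Aux}]
For $\phi\in H^1\cap L^\infty$ let
$$E_u(\phi)=\int\left(|\nabla\phi|^2+m_1^2\phi^2+(1-q\phi)^2u^2\right).$$
On the closed convex set $\{0\le\phi\le1/q\}\subset H^1$, this functional is convex, continuous and coercive, so it has a minimizer $\Phi(u)$. Truncation to $[0,1/q]$ does not increase $E_u$. Hence $\Phi(u)$ minimizes $E_u$ on $H^1\cap L^\infty$ and solves the equation. Expanding $E_u$ around any bounded solution $v$ gives
\begin{equation}\label{conv}
E_u(\phi)-E_u(v)\ge m_1^2\|\phi-v\|_2^2~,
\end{equation}
which proves uniqueness. Testing the equation with $\Phi(u)$ gives $E_u(\Phi(u))=2\Psi(u)$. By minimality, for $u,u'\in L^2$,
\begin{equation}\label{env}
\int W(u')^2(u'^2-u^2)\le2\Psi(u')-2\Psi(u)\le\int W(u)^2(u'^2-u^2)~.
\end{equation}
By \eqref{conv} and \eqref{env}, $m_1^2\|\Phi(u')-\Phi(u)\|_2^2\le2\|u'^2-u^2\|_1$. Thus, as $u'\to u$ in $L^2$, we have $W(u')\to W(u)$ in measure. By dominated convergence, both $W(u')^2u$ and $W(u')^2u'$ tend to $W(u)^2u$ in $L^2$. The last assertion now follows from \eqref{env} and $u'^2-u^2=2u(u'-u)+(u'-u)^2$.
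\end{proof}

\section{Mountain-pass solutions}\label{SecMP}

By Lemma \ref{Aux}, the functional
$$I(u)=\frac12\int\left(|\nabla u|^2+m_0^2u^2\right)-\frac1p\int(u^+)^p-\omega^2\Psi(u)$$
is $C^1$ on $H^1$, and a nonnegative critical point $u$ gives a solution $(u,\Phi(u))$ of \eqref{kg}. Moreover,
\begin{equation}\label{coer}
I(u)\ge\frac12\int\left(|\nabla u|^2+(m_0^2-\omega^2)u^2\right)-\frac1p\|u\|_p^p~.
\end{equation}
Given $u_1$ with $I(u_1)<0$, let $c=\inf_\gamma\max_\gamma I$, where $\gamma$ runs over the continuous paths from $0$ to $u_1$. By \eqref{coer}, $c>0$. The mountain-pass lemma \cite{AR,BN} provides a sequence $(u_\alpha)_\alpha$ such that
\begin{equation}\label{PS}
I(u_\alpha)\to c\quad\text{and}\quad DI(u_\alpha)\to0~\text{in}~(H^1)'~.
\end{equation}

\begin{defi}\label{DefMP}
A solution $(u,\Phi(u))$ of \eqref{kg} is a \textbf{mountain-pass solution} if $u\not\equiv0$ and, for some $u_1$ with $I(u_1)<0$, $u$ is the weak limit in $H^1$ of a sequence satisfying \eqref{PS}.
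\end{defi}

This is the sense in which the solutions of \cite[Section 4]{Thizy} are obtained. The proof below also gives $I(u)=c$ when $p<2^\star$ or $n\le4$.

Let $K_n$ be the best constant in $\|u\|_{2^\star}\le K_n\|\nabla u\|_2$ on $\mathbb R^n$, and let
$$J(u)=\|u\|_{2^\star}^{-2}\int\left(|\nabla u|^2+m_0^2u^2\right).$$
We use three classical results of Aubin \cite{Aubin,AubinBook}. First, for each $\varepsilon>0$,
\begin{equation}\label{sob}
\|u\|_{2^\star}^2\le(K_n^2+\varepsilon)\|\nabla u\|_2^2+C_\varepsilon\|u\|_2^2\quad\text{for all}~u\in H^1~.
\end{equation}
Second, $\inf J\le K_n^{-2}$. Third, this inequality is strict if $n\ge4$ and \eqref{thr} holds at one point.

It is also strict if $n=3$ and \eqref{thr} holds everywhere. Indeed, by the solution of the Yamabe problem \cite{Aubin,Schoen}, there is $\bar u>0$ with $\int(|\nabla\bar u|^2+\frac18S_g\bar u^2)\le K_3^{-2}\|\bar u\|_6^2$, and then $J(\bar u)<K_3^{-2}$.

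\begin{proof}[Proof of existence in Theorems \ref{Sub} and \ref{Crit}]
If $p<2^\star$ take $\bar u=1$. If $p=2^\star$ take $\bar u\ge0$ with $J(\bar u)<K_n^{-2}$. Let $u_1$ be a large multiple of $\bar u$. Since $\Psi\ge0$, in the critical case we have
\begin{equation}\label{level}
c\le\max_{s\ge0}I(s\bar u)\le\frac1nJ(\bar u)^{n/2}<\frac1{nK_n^n}~.
\end{equation}

Let $(u_\alpha)_\alpha$ satisfy \eqref{PS}. Testing $DI(u_\alpha)$ with the negative part $u_\alpha^-$ shows that $u_\alpha^-\to0$ in $H^1$. Computing $2I(u_\alpha)-DI(u_\alpha).u_\alpha$ then gives
$$\|u_\alpha\|_p^p\le C\left(1+\|u_\alpha\|_2^2+\|u_\alpha\|_{H^1}\right).$$
As $p>2$, the $L^2$-term can be absorbed, and \eqref{coer} shows that $(u_\alpha)_\alpha$ is bounded in $H^1$. Along a subsequence, $u_\alpha\to u\ge0$ weakly in $H^1$, strongly in $L^2$, and a.e. Since $\Psi\in C^1(L^2)$, we get $DI(u)=0$.

Put $z_\alpha=u_\alpha-u$. We apply the Br\'ezis-Lieb lemma \cite{BL1}, namely $\|u_\alpha\|_p^p=\|u\|_p^p+\|z_\alpha\|_p^p+o(1)$, to $DI(u_\alpha).u_\alpha$ and to $I(u_\alpha)$. Along a subsequence, this shows that $\|\nabla z_\alpha\|_2^2$ and $\|z_\alpha\|_p^p$ have the same limit $\ell$, and that
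$$c=I(u)+\Bigl(\frac12-\frac1p\Bigr)\ell~.$$
If $\ell=0$, as is always the case for $p<2^\star$, then $I(u)=c>0$. If $\ell>0$, then $\ell\ge K_n^{-n}$ by \eqref{sob}, and $I(u)<0$ by \eqref{level}. In both cases $u\not\equiv0$. The second case does not occur when $p\ge4$: there $\frac s2-\frac{s^2}p\le\frac12-\frac1p$ for $s\in[0,1]$, so that $I(u)=I(u)-\frac1pDI(u).u\ge0$.

Finally, $u$ solves the first equation in \eqref{kgw} with $h\in L^\infty$, so it is bounded by Trudinger's regularity theorem \cite{Tru68}. The strong maximum principle and elliptic regularity \cite{GT} show that $u$ and $\Phi(u)$ are positive and smooth.
\end{proof}

\section{A priori bounds for subcritical exponents}\label{SecSub}

For every $p\in(2,2^\star]$ it is enough to bound $\max u$. Indeed, $\Delta_gu$ and $\Delta_gw$ are then bounded by \eqref{kgw}. The $L^r$-estimates bound $u$ and $w$ in $C^1$, and the Schauder estimates bound them in $C^{2,\theta}$, uniformly in $\omega$.

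\begin{proof}[Proof of the bound in Theorem \ref{Sub}]
Suppose that $\max u_\alpha=u_\alpha(x_\alpha)\to+\infty$ along a sequence of positive solutions, and put $\mu_\alpha=u_\alpha(x_\alpha)^{(2-p)/2}$. The functions $u_\alpha(\exp_{x_\alpha}(\mu_\alpha x))/u_\alpha(x_\alpha)$ take values in $(0,1]$ and equal $1$ at the origin. They solve the first equation in \eqref{kgw} with a potential of size $O(\mu_\alpha^2)$, for metrics which converge locally to the Euclidean one. A subsequence therefore converges in $C^1_{loc}$ to a positive solution of $\Delta u=u^{p-1}$ in $\mathbb R^n$. By Gidas and Spruck \cite{GS}, no such solution exists for $2<p<2^\star$.
\end{proof}

\section{A divergence inequality in the critical case}\label{SecDiv}

In Sections \ref{SecDiv} to \ref{SecThree}, $p=2^\star$, condition \eqref{thr} holds everywhere, and $(u,v)$ is a positive solution of \eqref{kg}. The positive constants $C$ and $c_0$ depend only on $(M,g)$, $m_0$, $m_1$ and $q$. We identify symmetric $2$-tensors with endomorphisms. Let $\kappa=\frac2{n-2}$ and
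\begin{gather*}
f=u^{-\kappa}~,\qquad X=\nabla\log f~,\qquad U=\kappa f^{-2}=\kappa u^{\frac4{n-2}}~,\\
Q=\frac n2|X|^2+U~,\qquad P=fQ~,\qquad T=\frac1f\Bigl(\nabla^2f+\frac{\Delta_gf}n\,g\Bigr)~.
\end{gather*}
The tensor $T$ is trace-free. The first equation in \eqref{kgw} reads $-\Delta_gf=P-\kappa hf$, so that
\begin{equation}\label{dX}
\nabla X=T+\frac{Q-\kappa h}n\,g-X\otimes X~.
\end{equation}
Hence $\nabla Q=n(\nabla X)X-2UX=nTX-\kappa hX-QX$, that is,
\begin{equation}\label{dP}
\nabla P=f\left(nTX-\kappa hX\right).
\end{equation}

\begin{lem}\label{Div}
There is a smooth symmetric $2$-tensor $A$, with $|A-T|\le C$, such that for all $t\ge0$,
\begin{equation}\label{main}
\dv\left(P^tf^{3-n}AX\right)\ge P^tf^{3-n}\Bigl(\frac12|T|^2+c_0Q-\mathcal D-C(1+t)^2\Bigr)~.
\end{equation}
Here $\mathcal D=0$ if $n\le4$, and $\mathcal D=\kappa m_0^2w^2(2U-Q)^+$ if $n\ge5$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Div}]
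By \eqref{dX}, every symmetric $2$-tensor $A$ satisfies
\begin{equation}\label{gen}
f^{n-3}\dv\left(f^{3-n}AX\right)=\langle A,T\rangle+\frac{Q-\kappa h}n\tr A+\langle\dv A-(n-2)AX,X\rangle~.
\end{equation}
Put
$$R=Rc_g-\frac{2(n-1)}n\kappa m_0^2\,g~,\qquad\tau=\frac{n-1}n\kappa(m_0^2-h)~.$$
Then $0\le\tau\le\kappa m_0^2w^2$, and \eqref{thr} says exactly that $\tr R>0$. The commutation formula $\dv\nabla^2f=-\nabla\Delta_gf+Rc_g\nabla f$ and \eqref{dP} give
\begin{align*}
\dv(fT)&=\frac{n-1}n\nabla(P-\kappa hf)+fRc_gX\\
&=\frac{n-1}nf\left(nTX-2\kappa hX-\kappa\nabla h\right)+fRc_gX~.
\end{align*}
Since $\dv(fT)=f\dv T+fTX$, this means that
\begin{equation}\label{dT}
\dv T=(n-2)TX+RX+2\tau X+\nabla\tau~.
\end{equation}

We choose
$$A=T+\frac R{n-2}+(\beta-\tau)g~,\qquad\text{where}\quad
\beta=\begin{cases}\kappa m_0^2&\text{if}~n\le4~,\\ 0&\text{if}~n\ge5~.\end{cases}$$
The contracted Bianchi identity gives $\dv R=\frac12\nabla S_g$. By \eqref{dT},
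$$\dv A-(n-2)AX=\bigl(n\tau-(n-2)\beta\bigr)X+\frac{\nabla S_g}{2(n-2)}~.$$
Note that both $RX$ and $\nabla\tau$ have cancelled. Inserting this in \eqref{gen}, we obtain
\begin{equation}\label{unw}
f^{n-3}\dv\left(f^{3-n}AX\right)\ge|T|^2+\frac{\tr R}{n(n-2)}\,Q+\Theta-C\left(1+|T|+|X|\right),
\end{equation}
where
\begin{align*}
\Theta&=(\beta-\tau)Q+\bigl(n\tau-(n-2)\beta\bigr)|X|^2\\
&=\tau(Q-2U)+\beta\Bigl(U+\frac{4-n}2|X|^2\Bigr)~.
\end{align*}
If $n\le4$, then $\Theta\ge(\beta-\tau)U\ge0$ because $Q\ge U$. If $n\ge5$, then $\Theta=\tau(Q-2U)$. In both cases $\Theta\ge-\mathcal D$.

It remains to insert the weight. By \eqref{dP}, and since $|A-T|\le C$ and $|X|^2\le Q$,
\begin{equation}\label{wei}
\begin{split}
P^{-t}\langle AX,\nabla P^t\rangle&=\frac tQ\langle AX,nTX-\kappa hX\rangle\\
&\ge\frac tQ\left(n|TX|^2-C(1+|T|)|X|^2\right)\ge-Ct(1+|T|)~.
\end{split}
\end{equation}
We add \eqref{unw} and \eqref{wei}. By Young's inequality, the terms linear in $|T|$ and in $|X|\le Q^{1/2}$ are absorbed by half of the first two terms on the right of \eqref{unw}, at the cost of $C(1+t)^2$. This proves \eqref{main}.
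\end{proof}

\section{A priori bounds in the critical case - Dimensions $n\ge4$}\label{SecHigh}

\begin{proof}[Proof of the bound in Theorem \ref{Crit} for $n\ge4$]
Take $t=n-3$ in \eqref{main}. The weight $P^tf^{3-n}$ is then $Q^{n-3}$, and integration over $M$ gives
\begin{equation}\label{int}
\int Q^{n-2}\le C\int Q^{n-3}+C\int Q^{n-3}\mathcal D~.
\end{equation}
The last term vanishes if $n=4$. If $n\ge5$, then $Q<2U$ wherever $\mathcal D\ne0$, so that
$$Q^{n-3}\mathcal D\le Cw^2U^{n-2}\le Cw^2u^4~.$$
We test the second equation in \eqref{kgw} with $u^2w$. Since
$$\langle\nabla w,\nabla(u^2w)\rangle=|\nabla(uw)|^2-w^2|\nabla u|^2\ge-|\nabla u|^2~,$$
and since $u^2\le CQ^{\frac n2-1}$ and $|\nabla\log u|^2\le CQ$, we get
$$q^2\int w^2u^4\le\int\left(|\nabla u|^2+m_1^2u^2\right)\le C\int\left(Q^{\frac n2}+Q^{\frac n2-1}\right).$$
Now $\frac n2<n-2$ when $n\ge5$. So for every $n\ge4$ the right-hand side of \eqref{int} is controlled by powers of $Q$ smaller than $n-2$. Young's inequality gives $\int Q^{n-2}\le C$, which is \eqref{key}.

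By \eqref{key}, $\|\nabla\log u\|_n\le C$ and $\int\log u\le\int u^4\le C$. Trudinger's inequality \cite{Tru67,AubinBook} states that
$$\int e^\varphi\le C\exp\left(C\|\nabla\varphi\|_n^n+\bar\varphi\right)$$
for $\varphi\in W^{1,n}(M)$, where $\bar\varphi$ is the mean value of $\varphi$. With $\varphi=r\log u$, it bounds $\|u\|_r$ for every finite $r$. By \eqref{kgw}, $\Delta_gu+u$ is then bounded in $L^n$. Hence $u$ is bounded in $W^{2,n}\subset L^\infty$, which is enough by Section \ref{SecSub}.
\end{proof}

\section{A priori bounds in the critical case - Dimension $n=3$}\label{SecThree}

Here $f=u^{-2}$, $P=6|\nabla u^{-1}|^2+2u^2$, and $\mathcal D=0$. We first deduce from \eqref{main} a gradient form of the inequality $\max u\cdot\min u\le C$. Harnack inequalities of this type go back to Schoen; see Li and Zhang \cite{LiZhang}.

\begin{lem}\label{Har}
If $n=3$, then $|\nabla u^{-1}|+u\le C/\min u$.
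\end{lem}

\begin{proof}[Proof of Lemma \ref{Har}]
We must bound $Z=P/\max f$. We have $Z\le Q$, and $|\nabla Z|^2\le CZ(1+|T|^2)$ by \eqref{dP}. Integrating \eqref{main} gives
$$\int Z^t\left(|T|^2+Q\right)\le C(1+t)^2\int Z^t~.$$
By the Sobolev inequality, it follows that for all $t\ge0$,
$$\Bigl(\int Z^{3t+3}\Bigr)^{1/3}\le C\bigl\|Z^{\frac{t+1}2}\bigr\|_{H^1}^2\le C(1+t)^4\int Z^t~.$$
We now use Moser's iteration. Let $t_j=\frac32(3^j-1)$, so that $t_0=0$ and $t_{j+1}=3t_j+3$. The numbers $y_j=3^{-j}\log\int Z^{t_j}$ satisfy $y_0\le C$ and $y_{j+1}\le y_j+C(j+1)3^{-j}$. Hence $\frac32\log\max Z=\lim y_j\le C$.
\end{proof}

By \eqref{thr}, the operator $L_g=\Delta_g+\frac18S_g$ is coercive. Its Green's function satisfies $C^{-1}\le d_g(x,y)\Gamma(x,y)\le C$. We use the positive mass theorem of Schoen and Yau \cite{SY} in the following standard form (see \cite{Schoen,LiZhu}): for each $x_0\in M$,
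\begin{equation}\label{pmt}
\Gamma(x_0,x)=\frac1{4\pi d_g(x_0,x)}+\mu(x_0)+o(1)\quad\text{as}~x\to x_0~,\quad\text{with}~\mu(x_0)\ge0~.
\end{equation}

\begin{proof}[Proof of the bound in Theorem \ref{Crit} for $n=3$]
Suppose that $\max u_\alpha\to+\infty$ along a sequence of positive solutions, with potentials $h_\alpha$. Put $\varepsilon_\alpha=\min u_\alpha$ and $G_\alpha=u_\alpha/\varepsilon_\alpha$. By Lemma \ref{Har}, $\varepsilon_\alpha\to0$ and the functions $1/G_\alpha\in(0,1]$ are uniformly Lipschitz. Along a subsequence, $1/G_\alpha\to\psi$ uniformly and $h_\alpha\to h$ weakly-$\ast$ in $L^\infty$, with $0\le h\le m_0^2$. The set $\Sigma=\psi^{-1}(0)$ is nonempty. Since
$$L_gG_\alpha=\varepsilon_\alpha^4G_\alpha^5+\bigl(\tfrac18S_g-h_\alpha\bigr)G_\alpha~,$$
elliptic estimates give $G_\alpha\to G=1/\psi$ in $C^1_{loc}(M\setminus\Sigma)$.

\medskip\noindent\emph{Step 1. Expansion of $G$.} Both terms on the right of the last equation are positive. Green's formula at a point where $G_\alpha=1$ shows that they are bounded in $L^1$. Green's formula then bounds $G_\alpha$ in $L^{5/2}$. So $G$ is finite a.e., $G_\alpha\to G$ in $L^2$, and along a subsequence $\varepsilon_\alpha^4G_\alpha^5dv_g$ converges to a finite measure $\nu\ge0$ supported in $\Sigma$. In the limit,
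\begin{equation}\label{rep}
G=\int\Gamma(\cdot,y)\,d\nu(y)+H~,\qquad H=L_g^{-1}\bigl((\tfrac18S_g-h)G\bigr)~.
\end{equation}
The function $H$ lies in $W^{2,2}\subset C^0$, and it is positive by \eqref{thr}.

Let $x_0\in\Sigma$ and $d=d_g(x_0,\cdot)$. The Lipschitz bound on $\psi$ gives $G\ge1/(Cd)$. The quantity $r^{-2}\int_{B_{x_0}(r)}\Gamma(\cdot,y)$ is bounded uniformly in $r$ and $y$, and it tends to $0$ as $r\to0$ if $y\ne x_0$. By \eqref{rep} and dominated convergence,
$$C^{-1}\le\limsup_{r\to0}\,r^{-2}\int_{B_{x_0}(r)}G\le C\nu(\{x_0\})~.$$
Thus $\Sigma$ is finite, and each of its points is an atom of $\nu$.

By \eqref{pmt} and \eqref{rep}, near $x_0$ we can write $G=a(d^{-1}+F)$, where $a>0$, $F$ is continuous, and $b=F(x_0)>0$. For small $d>0$ we have $\Delta_gG=-hG$ and $\Delta_g(d^{-1})=O(d^{-1})$, so $\Delta_gF=O(d^{-1})$. The interior gradient estimate for $F-b$ on balls of radius $d/2$ gives $|\nabla F|=o(d^{-1})$. Therefore
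\begin{equation}\label{exp}
|\nabla\psi|^2=G^{-4}|\nabla G|^2=a^{-2}\bigl(1-4bd+o(d)\bigr)~.
\end{equation}

\medskip\noindent\emph{Step 2. The sign of $b$.} Fix a smooth function $\chi\ge0$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,+\infty)$. For small $r>0$ let $\eta=\chi(d/r)$. For each solution $u_\alpha$, inequality \eqref{main} with $t=0$ gives $\dv(AX)\ge-C$, hence $\int\langle AX,\nabla\eta\rangle\le Cr^3$. By \eqref{dP}, $3AX=u_\alpha^2\nabla P+O(|X|)$. Integrating by parts, we get
$$-\int\left(6|\nabla G_\alpha^{-1}|^2+2\varepsilon_\alpha^4G_\alpha^2\right)\dv\left(G_\alpha^2\nabla\eta\right)\le Cr^3+C\int|\nabla\log G_\alpha||\nabla\eta|~.$$
The support of $\nabla\eta$ avoids $\Sigma$, so we may let $\alpha\to+\infty$. Since $|\nabla\log G|=O(d^{-1})$, we obtain
\begin{equation}\label{flux}
-\int|\nabla\psi|^2\dv\left(G^2\nabla\eta\right)\le O(r)~.
\end{equation}
The function $\dv(G^2\nabla\eta)$ is $O(r^{-4})$, is supported in $\{r/2\le d\le r\}$, and has integral zero. By \eqref{exp}, as $r\to0$ the left-hand side of \eqref{flux} equals
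$$\frac{4b}{a^2}\int d\,\dv\left(G^2\nabla\eta\right)+o(1)=-\frac{4b}{a^2}\int G^2\langle\nabla d,\nabla\eta\rangle+o(1)=16\pi b+o(1)~.$$
So $b\le0$, which contradicts Step 1. The proof of Theorem \ref{Crit} is complete.
\end{proof}

\section{A remark on \eqref{thr} in dimension three}\label{SecRem}

Since Br\'ezis and Nirenberg \cite{BN}, existence for critical equations in dimension three is known to be a global question; see Druet \cite{Druet3} for manifolds. The following example shows that the last assertion of Theorem \ref{Crit} does not extend to $n=3$.

\begin{prop}\label{Counter}
There exist a metric $g$ on the $3$-torus and $m_0>0$ such that \eqref{thr} holds at some point, while \eqref{kg} with $p=6$ and $\omega=0$ has no positive mountain-pass solution.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Counter}]
By \cite{BN,BL2}, for each bounded domain $\Omega\subset\mathbb R^3$ there is $\delta>0$ such that $\|\nabla\zeta\|_2^2\ge K_3^{-2}\|\zeta\|_6^2+\delta\|\zeta\|_{5/2}^2$ on $H^1_0(\Omega)$. On a flat torus $(M,\xi)$, we apply this to the functions $\eta_i\zeta$, where the $\eta_i$ are smooth, are supported in small balls, and satisfy $\sum\eta_i^2=1$. Summing over $i$, we find $m_0,\delta>0$ such that
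\begin{equation}\label{rem}
\|\nabla\zeta\|_2^2+m_0^2\|\zeta\|_2^2\ge K_3^{-2}\|\zeta\|_6^2+\delta\|\zeta\|_{5/2}^2\quad\text{for all}~\zeta\in H^1(M,\xi)~.
\end{equation}

Choose $\chi\in C_c^\infty(\mathbb R^3)$ with $\chi\ge0$ and $\Delta_\xi\chi(0)>m_0^2$. Put $\varphi=1+\varepsilon^2\chi(x/\varepsilon)$ and $g=\varphi^4\xi$. Since $\frac18S_g=\varphi^{-5}\Delta_\xi\varphi$, condition \eqref{thr} holds at $0$ when $\varepsilon$ is small. With $\zeta=\varphi u$, we have $\int u^6dv_g=\int\zeta^6dx$ and
$$\int\left(|\nabla u|_g^2+m_0^2u^2\right)dv_g=\int\left(|\nabla\zeta|^2+\bigl(m_0^2\varphi^4-\varphi^{-1}\Delta_\xi\varphi\bigr)\zeta^2\right)dx~.$$
Now $\varphi\ge1$, and $\|\varphi^{-1}\Delta_\xi\varphi\|_5\to0$ as $\varepsilon\to0$. By \eqref{rem} and H\"older's inequality, we can fix $\varepsilon$ so small that $J(u)>K_3^{-2}$ for all $u\not\equiv0$.

Let $\omega=0$ and $I(u_1)<0$. Given a smooth $\bar u>0$ and a large $s$, consider the polygonal path through $0$, $s\bar u$, $su_1$ and $u_1$. The functional $I$ is negative on its last two segments, so $c\le\frac13J(\bar u)^{3/2}$. Since $\inf J\le K_3^{-2}$, we get $c\le\frac13K_3^{-3}$. A bounded sequence satisfying \eqref{PS} has $\|u_\alpha^+\|_6^6\to3c$. If its weak limit $u$ were a positive solution, we would have
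$$J(u)=\|u\|_6^4\le(3c)^{2/3}\le K_3^{-2}~,$$
which is impossible.
\end{proof}

\end{document}
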